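\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bi}{\mathbf i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\begin{document}

\title[A short proof of the Paley--Wiener theorems]{A short proof of the
Paley--Wiener theorems on the Siegel upper half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Siegel upper half-space, Paley--Wiener theorem, Bergman space,
Drury--Arveson space, Dirichlet space}

\begin{abstract}
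Arcozzi, Monguzzi, Peloso and Salvatori proved Paley--Wiener theorems for the
weighted Bergman spaces, the weighted Dirichlet spaces and the Dirichlet space
of the Siegel upper half-space. We give a short proof of all three theorems,
with the exact constants. The Paley--Wiener map is isometric by Plancherel's
theorem on the line. It is onto the Bergman space because, by Euler's Gamma
integral, its range contains the Cayley transforms of the polynomials. The
Dirichlet cases follow on dividing by a power of the frequency. No harmonic
analysis on the Heisenberg group and no earlier Paley--Wiener theorem is used.
\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

By a theorem of Paley and Wiener \cite{PW}, the Hardy space of the upper
half-plane consists of the integrals
\[
f(w)=\int_0^\infty e^{isw}g(s)\,ds,\qquad g\in L^2(0,\infty).
\]
Power weights on $(0,\infty)$ give the weighted Bergman spaces instead; see
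\cite{DGM}. Ogden and V\'agi \cite{OV} treated the Hardy spaces of Siegel
domains by means of the group Fourier transform. On the Siegel upper
half-space, Arcozzi, Monguzzi, Peloso and Salvatori \cite{AMPS} extended this
to a scale that runs from the Bergman spaces, through the Drury--Arveson space,
to the Dirichlet space. The purpose of this note is to prove their three main
theorems by elementary means.

Fix $n\ge1$ and write $\zeta=(z,w)\in\C^n\times\C$. The Siegel upper half-space
is
\[
\cU=\{\zeta:\rho(\zeta)>0\},\qquad \rho(\zeta)=\Im w-\tfrac14|z|^2 .
\]
We put $\bi=(0,i)$, and we also use the coordinates $z$, $t=\Re w$,
$h=\rho(\zeta)$, in which Lebesgue measure is $d\zeta=dz\,dt\,dh$. A function
on $\cU$ \emph{vanishes at $i\infty$} if, for every $R$, it tends to $0$ as
$\Im w\to+\infty$, uniformly for $|z|\le R$ and $\Re w\in\R$.

\begin{definition}
All functions below are holomorphic on $\cU$, and $m$ is a positive integer.
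For $\nu>-1$, the \emph{weighted Bergman space} $A^2_\nu$ consists of the $F$
with
\[
\|F\|_{A^2_\nu}^2=\int_\cU|F|^2\rho^\nu\,d\zeta<\infty .
\]
For $-n-2<\nu<-1$ and $2m+\nu>-1$, the \emph{weighted Dirichlet space}
$\cD_{\nu,(m)}$ consists of the $F$ that vanish at $i\infty$ and satisfy
\[
\|F\|_{\cD_{\nu,(m)}}=\|\partial_w^mF\|_{A^2_{2m+\nu}}<\infty .
\]
For $2m>n+1$, the \emph{Dirichlet space} $\cD_{(m)}$ consists of the $F$ whose
$n+1$ first order partial derivatives vanish at $i\infty$ and for which
\[
\|F\|^2_{\cD_{(m)}}=\|\partial_w^mF\|^2_{A^2_{2m-n-2}}+|F(\bi)|^2<\infty .
\]
\end{definition}

For $s>0$, the Fock space $\cF^s=\cF^{-s}$ is the Hilbert space of entire
functions on $\C^n$ with norm
\[
\|f\|_s^2=\Big(\frac s{2\pi}\Big)^n\int_{\C^n}|f(u)|^2e^{-s|u|^2/2}\,du .
\]
Write $u\cdot z=\sum u_jz_j$. For $\lambda<0$, the Bargmann representation of
the Heisenberg group $\C^n\times\R$ is given by the unitary operators
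\begin{equation}\label{bargmann}
\sigma_\lambda[z,t]f(u)
=e^{i\lambda t+\frac\lambda2u\cdot z+\frac\lambda4|z|^2}f(u+\bar z),
\qquad f\in\cF^\lambda .
\end{equation}

\begin{definition}
For $\nu\in\R$, let $\cL^2_\nu$ be the space of fields
$\tau=(\tau(\lambda))_{\lambda\ne0}$ of Hilbert--Schmidt operators on
$\cF^\lambda$ such that $\tau(\lambda)=0$ for $\lambda>0$, the range of each
$\tau(\lambda)$ consists of constants, and
\[
\|\tau\|_{\cL^2_\nu}^2=\frac1{(2\pi)^{n+1}}\int_{-\infty}^0
\|\tau(\lambda)\|_{\rm HS}^2\,|\lambda|^{n-\nu-1}\,d\lambda<\infty .
\]
As usual, the matrix entries with respect to the monomials are measurable in
$\lambda$, and fields that agree almost everywhere are identified.
\end{definition}

The following are Theorems 1, 2 and 3 of \cite{AMPS}. For $\mu>-1$ we set
$c_\mu=\Gamma(\mu+1)/2^{\mu+1}$.

\begin{theorem}\label{thm1}
Let $\nu>-1$. The formula
\begin{equation}\label{rep}
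F(\zeta)=\frac1{(2\pi)^{n+1}}\int_{-\infty}^0
e^{\lambda h}\tr\big(\tau(\lambda)\sigma_\lambda[z,t]^*\big)\,
|\lambda|^n\,d\lambda
\end{equation}
defines a bijection $\tau\mapsto F$ of $\cL^2_\nu$ onto $A^2_\nu$, and
$\|F\|^2_{A^2_\nu}=c_\nu\|\tau\|^2_{\cL^2_\nu}$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $-n-2<\nu<-1$ and $2m+\nu>-1$. Then \eqref{rep} defines a bijection of
$\cL^2_\nu$ onto $\cD_{\nu,(m)}$, and
$\|F\|^2_{\cD_{\nu,(m)}}=c_{2m+\nu}\|\tau\|^2_{\cL^2_\nu}$. In particular, the
set $\cD_{\nu,(m)}$ is independent of $m$.
\end{theorem}

\begin{theorem}\label{thm3}
Let $2m>n+1$. The formula
\begin{equation}\label{rep0}
F(\zeta)=c+\frac1{(2\pi)^{n+1}}\int_{-\infty}^0
\tr\Big(\tau(\lambda)\big(e^{\lambda h}\sigma_\lambda[z,t]^*
-e^\lambda\sigma_\lambda[0,0]^*\big)\Big)\,|\lambda|^n\,d\lambda
\end{equation}
defines a bijection $(\tau,c)\mapsto F$ of $\cL^2_{-n-2}\times\C$ onto
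$\cD_{(m)}$. One has $c=F(\bi)$ and
$\|F\|^2_{\cD_{(m)}}=c_{2m-n-2}\|\tau\|^2_{\cL^2_{-n-2}}+|c|^2$. In
particular, the set $\cD_{(m)}$ is independent of $m$.
\end{theorem}

The main difficulty in each theorem is surjectivity. In \cite{AMPS},
Theorem~\ref{thm1} is deduced from the Ogden--V\'agi theorem and the Plancherel
formula of the Heisenberg group. Theorems \ref{thm2} and \ref{thm3} then rest on
the Bergman reproducing formula, integral estimates for its kernel, and two
lemmas on approximation by functions with derivatives in the Hardy space.

Versions of Theorem~\ref{thm1} have other proofs. Calzi and Peloso \cite{CP1}
use the group Fourier transform on general Siegel domains. Chakrabarti and
Upadrashta \cite{CU}, for $\nu=0$, mollify and shift contours on each slice
$z=\mathrm{const}$. Quiroga-Barranco and Vasilevski \cite{QV}, and more simply
Barrera-Reyes and Quiroga-Barranco \cite{BQ}, solve the Cauchy--Riemann
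equations after a partial Fourier transform. These proofs take the Fourier
transform of an arbitrary $F$, which is defined only almost everywhere, and then
determine its support and its dependence on $h$ and $z$. Another route, as in
Vergne and Rossi \cite{VR}, starts from the closed form of the reproducing
kernel.

The proof below needs none of these steps. Since an isometry has closed range,
it is enough to represent the functions $z^\alpha(1-iw)^{-p}$ that correspond to
polynomials on the unit ball, and Euler's integral does this. For the Dirichlet
spaces we apply Theorem~\ref{thm1} to $\partial_w^mF$ and take the primitive on
the Fourier side. One use of the Cauchy--Schwarz inequality in each case then
replaces the kernel estimates and approximation lemmas of \cite{AMPS}. The only
theorem of Fourier analysis that we use is Plancherel's theorem on $\R$.

Several ingredients have been used before. The closest precedent for the
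surjectivity argument is in one variable, where Abreu \cite{Ab} transplants the
monomials of the disc and identifies them with transforms of Laguerre
functions; for the same correspondence on tube domains see \cite{FK}. We need
only a spanning set, and so can do without Laguerre functions. The Plancherel
computation is the standard one, as in \cite{CU,BQ}. A scalar form of
\eqref{rep} appears in \cite{ACMPS}, and the shift of the scale by
$\partial_w^m$ is used in \cite{CP2}. The elementary Lemmas \ref{lem:T} and
\ref{lem:poly}, which we reprove, are essentially contained in \cite{AMPS}.

Section \ref{sec:prel} rewrites \eqref{rep} and \eqref{rep0} as Laplace
integrals. Sections \ref{sec:berg}, \ref{sec:wdir} and \ref{sec:dir} prove the
three theorems in turn, with the reproducing kernels as corollaries.
Section~\ref{sec:final} recovers the case of the Hardy space.

\section{Preliminaries}\label{sec:prel}

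Throughout, $\gamma=n+2+\nu$. Powers and logarithms of numbers with positive
real part are the principal ones.

\subsection{The Fock space}
The monomials are an orthogonal basis of $\cF^s$, with
$\|u^\alpha\|_s^2=\alpha!\,(2/s)^{|\alpha|}$, and so the reproducing kernel is
$e^{\frac s2u\cdot\bar z}$; see \cite{Fo}. For $\zeta=(z,w)$ and
$\omega=(z',w')$ in $\cU$ put
\[
k_{s,\zeta}(u)=e^{-is\bar w+\frac s2u\cdot\bar z},\qquad
Q(\zeta,\omega)=\frac{w-\bar w'}{2i}-\frac14z\cdot\bar z' .
\]
Then $\Re Q(\zeta,\omega)=\frac12(\rho(\zeta)+\rho(\omega))+\frac18|z-z'|^2>0$,
and the reproducing property gives
\begin{equation}\label{k}
\langle f,k_{s,\zeta}\rangle_s=e^{isw}f(z),\qquad
\langle k_{s,\omega},k_{s,\zeta}\rangle_s=e^{-2sQ(\zeta,\omega)},\qquad
\|k_{s,\zeta}\|_s=e^{-s\rho(\zeta)} .
\end{equation}

\subsection{From traces to Laplace integrals}
Let $\cG_\nu$ be the space of families $g=(g_s)_{s>0}$, where $g_s\in\cF^s$ has
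Taylor coefficients measurable in $s$, for which
\begin{align*}
\|g\|_{\cG_\nu}^2&=(2\pi)^{n+1}\int_0^\infty\|g_s\|_s^2\,s^{1-\gamma}\,ds\\
&=2\pi\int_0^\infty\!\!\int_{\C^n}|g_s(z)|^2e^{-s|z|^2/2}\,s^{-\nu-1}\,dz\,ds
\end{align*}
is finite. The Taylor coefficients identify $\cG_\nu$ with a weighted $L^2$
space on $\N_0^n\times(0,\infty)$, so it is complete. The operator
\[
(Mg)_s=is\,g_s
\]
is plainly unitary from $\cG_\nu$ onto $\cG_{\nu+2}$.

\begin{lem}\label{lem:dict}
For every $\nu$ there is a unitary map $\tau\mapsto g$ of $\cL^2_\nu$ onto
$\cG_\nu$ under which \eqref{rep} reads $F=Tg$ and \eqref{rep0} reads $F=c+Sg$,
where
\[
Tg(\zeta)=\int_0^\infty e^{isw}g_s(z)\,ds,\qquad
Sg(\zeta)=\int_0^\infty\big(e^{isw}g_s(z)-e^{-s}g_s(0)\big)\,ds .
\]
\end{lem}

\begin{proof}
The bounded operators on $\cF^s$ with range in the constants are those of the
form $\tau(-s)=\langle\,\cdot\,,\varphi_s\rangle_s1$ with $\varphi_s\in\cF^s$,
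and $\|\tau(-s)\|_{\rm HS}=\|\varphi_s\|_s$. Hence
$g_s(z)=(2\pi)^{-n-1}s^n\,\overline{\varphi_s(\bar z)}$ defines a unitary map.
By \eqref{bargmann},
\[
e^{-sh}\tr\big(\tau(-s)\sigma_{-s}[z,t]^*\big)
=e^{-sh}\,\overline{(\sigma_{-s}[z,t]\varphi_s)(0)}
=e^{isw}\,\overline{\varphi_s(\bar z)} .
\]
Use this at $\zeta$, and for \eqref{rep0} also at $\bi$, where
$(z,t,h)=(0,0,1)$.
\end{proof}

From now on we work with $g$ in place of $\tau$. We use the following standard
fact.

\smallskip
(H) \emph{Let $J(s,\zeta)$ be jointly measurable, holomorphic in $\zeta\in\cU$,
and such that $\int_0^\infty|J(s,\zeta)|\,ds$ is locally bounded on $\cU$. Then
$\int_0^\infty J(s,\zeta)\,ds$ is holomorphic and may be differentiated under
the integral sign.}
\smallskip

\noindent Indeed, the mean value inequality and Tonelli's theorem show that
$\sup_{\zeta\in E}|J(s,\zeta)|$ is integrable in $s$ for every compact
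$E\subset\cU$.

\section{The weighted Bergman spaces}\label{sec:berg}

\begin{lem}\label{lem:T}
Let $\nu>-n-2$ and $g\in\cG_\nu$. The integral $Tg$ converges absolutely, is
holomorphic on $\cU$ and vanishes at $i\infty$. Moreover,
$\partial_w^mTg=TM^mg$ for all $m$.
\end{lem}

\begin{proof}
Since $\gamma>0$, \eqref{k} and the Cauchy--Schwarz inequality give
\begin{align*}
\int_0^\infty|e^{isw}g_s(z)|\,ds&\le\int_0^\infty e^{-sh}\|g_s\|_s\,ds\\
&\le\|g\|_{\cG_\nu}\Big(\int_0^\infty e^{-2sh}s^{\gamma-1}\,ds\Big)^{1/2}
=C\,\|g\|_{\cG_\nu}\,h^{-\gamma/2}.
\end{align*}
This proves the convergence and the decay, and (H) gives the rest.
\end{proof}

Put $q=(1-iw)/2$, so that $2\Re q=1+\Im w>0$ on $\cU$.

\begin{lem}\label{lem:dense}
Let $\nu>-1$. The functions $z^\alpha q^{-\gamma-|\alpha|-j}$, with
$\alpha\in\N_0^n$ and $j\in\N_0$, span a dense subspace of $A^2_\nu$.
\end{lem}

\begin{proof}
The Cayley map $\Phi(\zeta)=\big(\frac z{2q},1-\frac1q\big)$ is a
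biholomorphism of $\{q\ne0\}$ onto $\{\xi\in\C^{n+1}:\xi_{n+1}\ne1\}$. Its
Jacobian matrix is triangular, and
\[
1-|\Phi|^2=\frac{|q|^2-|q-1|^2-\frac14|z|^2}{|q|^2}=\frac\rho{|q|^2},
\qquad|\det\Phi'|=2^{-n-1}|q|^{-n-2}.
\]
Thus $\Phi$ maps $\cU$ onto the unit ball $B$. Let $A^2_\nu(B)$ be the space of
holomorphic functions in $L^2(B,(1-|\xi|^2)^\nu d\xi)$. By a change of
variables, $f\mapsto2^{-n-1}q^{-\gamma}f\circ\Phi$ is an isometry of
$A^2_\nu(B)$ onto $A^2_\nu$. It takes
$\xi_1^{\alpha_1}\cdots\xi_n^{\alpha_n}(1-\xi_{n+1})^j$ to a nonzero multiple of
$z^\alpha q^{-\gamma-|\alpha|-j}$.

It remains to recall why polynomials are dense in $A^2_\nu(B)$. If $f=\sum f_l$
is the expansion in homogeneous polynomials, Parseval's identity on the circles
$\theta\mapsto e^{i\theta}\xi$, integrated over $B$, gives
$\|f-\sum_{l<N}f_l\|^2=\sum_{l\ge N}\|f_l\|^2$ for all $N\ge0$. The sum is
finite for $N=0$, so it tends to $0$.
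\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $g\in\cG_\nu$ and fix $z$ and $h$. As a function of $t$, $Tg$ is the Fourier
integral of $s\mapsto e^{-sh-s|z|^2/4}g_s(z)$, $s>0$. This function is dominated
by $e^{-sh}\|g_s\|_s$, which is integrable by the proof of Lemma~\ref{lem:T},
and square integrable because $\gamma\ge1$. By Plancherel's theorem,
\begin{equation}\label{planch}
\int_\R|Tg|^2\,dt=2\pi\int_0^\infty e^{-2sh}\,|g_s(z)|^2e^{-s|z|^2/2}\,ds .
\end{equation}
Integrate against $h^\nu\,dz\,dh$. Since
$\int_0^\infty e^{-2sh}h^\nu\,dh=c_\nu s^{-\nu-1}$, Tonelli's theorem yields
\[
\|Tg\|_{A^2_\nu}^2=c_\nu\|g\|_{\cG_\nu}^2 .
\]
Hence $T:\cG_\nu\to A^2_\nu$ is injective and has closed range.

Now let $p=\gamma+|\alpha|+j$. Since $e^{-2sq}=e^{isw}e^{-s}$, Euler's integral
gives
\[
\Gamma(p)\,z^\alpha(2q)^{-p}=Tg(\zeta),\qquad\text{where }
g_s(z)=s^{p-1}e^{-s}z^\alpha .
\]
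This $g$ lies in $\cG_\nu$, because
$\|g_s\|_s^2\,s^{1-\gamma}=\alpha!\,2^{|\alpha|}s^{p+j-1}e^{-2s}$ is integrable.
By Lemma~\ref{lem:dense} the range of $T$ is dense, and so it is all of
$A^2_\nu$.
\end{proof}

\section{The weighted Dirichlet spaces}\label{sec:wdir}

Recall that $M^m$ is unitary from $\cG_\nu$ onto $\cG_{2m+\nu}$. Therefore
Theorem~\ref{thm1} shows that, for any real $\nu$ with $2m+\nu>-1$,
\begin{equation}\label{shift}
TM^m:\cG_\nu\to A^2_{2m+\nu}\ \text{ is bijective},\qquad
\|TM^mg\|^2_{A^2_{2m+\nu}}=c_{2m+\nu}\|g\|^2_{\cG_\nu}.
\end{equation}
Only the constants of integration remain to be dealt with.

\begin{lem}\label{lem:poly}
If $H$ is holomorphic on $\cU$, vanishes at $i\infty$ and satisfies
$\partial_w^mH=0$, then $H=0$.
\end{lem}

\begin{proof}
For each $z$, $H(z,\cdot)$ is a polynomial, and $H(z,iy)\to0$ as $y\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
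Let $g\in\cG_\nu$. By Lemma~\ref{lem:T} and \eqref{shift}, $Tg$ belongs to
$\cD_{\nu,(m)}$ and has the stated norm; in particular $T$ is injective.
Conversely, given $F\in\cD_{\nu,(m)}$, use \eqref{shift} to find $g\in\cG_\nu$
with $\partial_w^mF=TM^mg=\partial_w^mTg$. Lemma~\ref{lem:poly}, applied to
$F-Tg$, gives $F=Tg$.
\end{proof}

\begin{cor}\label{cor:ker}
The reproducing kernel of $\cD_{\nu,(m)}$, and with $m=0$ that of $A^2_\nu$, is
\[
\kappa_{m,\nu}\,\Gamma(\gamma)\,Q(\zeta,\omega)^{-\gamma},\qquad
\text{where }\ \kappa_{m,\nu}=\frac{4^m}{(4\pi)^{n+1}\,\Gamma(2m+\nu+1)} .
\]
\end{cor}

\begin{proof}
By \eqref{k}, $Tg(\omega)=\langle g,g^\omega\rangle_{\cG_\nu}$ with
$g^\omega_s=(2\pi)^{-n-1}s^{\gamma-1}k_{s,\omega}$. Hence the kernel is
\[
\frac{Tg^\omega(\zeta)}{c_{2m+\nu}}
=\frac1{(2\pi)^{n+1}c_{2m+\nu}}\int_0^\infty
e^{-2sQ(\zeta,\omega)}s^{\gamma-1}\,ds ,
\]
and Euler's integral gives the formula.
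\end{proof}

\section{The Dirichlet space}\label{sec:dir}

Here $\nu=-n-2$ and $\gamma=0$. Euler's integral diverges, and we replace it by
Frullani's,
\begin{equation}\label{frullani}
\int_0^\infty(e^{-as}-e^{-bs})\,\frac{ds}s=\log b-\log a,
\qquad\Re a,\ \Re b>0,
\end{equation}
which is obtained by integrating $\int_0^\infty e^{-xs}\,ds=1/x$ over the
segment $[a,b]$.

\begin{lem}\label{lem:S}
Let $g\in\cG_{-n-2}$. The integral $Sg$ converges absolutely and is holomorphic
on $\cU$, and its first order partial derivatives vanish at $i\infty$.
Moreover, $Sg(\bi)=0$ and $\partial_w^mSg=TM^mg$ for $m\ge1$.
\end{lem}

\begin{proof}
For $\zeta,\omega\in\cU$ and $Q=Q(\zeta,\omega)$, \eqref{k} gives
\[
\|k_{s,\zeta}-k_{s,\omega}\|_s^2
=\big(e^{-2s\rho(\zeta)}-e^{-2sQ}\big)
+\big(e^{-2s\rho(\omega)}-e^{-2s\overline Q}\big).
\]
By the Cauchy--Schwarz inequality and \eqref{frullani},
\begin{equation}\label{diff}
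\int_0^\infty\big|\langle g_s,k_{s,\zeta}-k_{s,\omega}\rangle_s\big|\,ds
\le\|g\|_{\cG_{-n-2}}
\Big(\log\frac{|Q(\zeta,\omega)|^2}{\rho(\zeta)\rho(\omega)}\Big)^{1/2}.
\end{equation}
For $\omega=\bi$, the inner product on the left is the integrand of $Sg(\zeta)$,
and the right side is continuous in $\zeta$. So (H) gives every assertion except
the decay.

The left side of \eqref{diff} dominates $|Sg(\zeta)-Sg(\omega)|$. If $|z|\le R$
and $|\omega-\zeta|\le1$, each of $Q(\zeta,\omega)$, $\rho(\zeta)$,
$\rho(\omega)$ differs from $\Im w$ by at most $1+\frac14(R+1)^2$. Hence, as
$\Im w\to+\infty$ with $|z|\le R$, all these $\omega$ eventually lie in $\cU$ and
\[
\sup_{|\omega-\zeta|\le1}|Sg(\omega)-Sg(\zeta)|\to0
\]
uniformly. By Cauchy's estimate, this supremum bounds each first order partial
derivative of $Sg$ at $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $g\in\cG_{-n-2}$ and $c\in\C$. By Lemma~\ref{lem:S} and \eqref{shift},
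$c+Sg$ belongs to $\cD_{(m)}$, equals $c$ at $\bi$ and has the stated norm; in
particular $(g,c)\mapsto c+Sg$ is injective. Conversely, given
$F\in\cD_{(m)}$, use \eqref{shift} to find $g\in\cG_{-n-2}$ with
$\partial_w^mF=TM^mg=\partial_w^mSg$. Lemma~\ref{lem:poly} applies to every
first order partial derivative of $F-Sg$. Therefore $F-Sg$ is constant.
\end{proof}

\begin{cor}
The reproducing kernel of $\{F\in\cD_{(m)}:F(\bi)=0\}$ is
\[
\kappa\,\big(\log Q(\zeta,\bi)+\log Q(\bi,\omega)-\log Q(\zeta,\omega)\big)
=-\kappa\log\big(1-\Phi(\zeta)\cdot\overline{\Phi(\omega)}\big),
\]
where $\kappa=\kappa_{m,-n-2}$.\footnote{The constant stated in Corollary 5.4 of
the arXiv version of \cite{AMPS} is $2\kappa$; the proof given there also leads
to $\kappa$.}
\end{cor}

\begin{proof}
Argue as in Corollary~\ref{cor:ker}, with $S$ in place of $T$ and
$g^\omega_s=(2\pi)^{-n-1}s^{-1}(k_{s,\omega}-k_{s,\bi})$. Then
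\eqref{frullani} gives the left side. A direct computation shows that
\[
1-\Phi(\zeta)\cdot\overline{\Phi(\omega)}
=\frac{Q(\zeta,\omega)}{Q(\zeta,\bi)\,Q(\bi,\omega)},
\]
and the branches agree because they do at $\zeta=\omega=\bi$.
\end{proof}

Now $-\log(1-\xi\cdot\bar\eta)$ is the kernel of the Dirichlet space of $B$
modulo constants. Thus $\Phi$ identifies that space with $\cD_{(m)}/\C$, up to a
constant factor in the norm. This carries the M\"obius invariance and uniqueness
theorem for the ball \cite{Zhu} over to $\cU$, which is the application in
\cite[Theorem 5.5]{AMPS}.

\section{The Hardy space and final remarks}\label{sec:final}

Let $H^2$ be the space of holomorphic $F$ on $\cU$ with
$\|F\|_{H^2}^2=\sup_{h>0}\int|F|^2\,dz\,dt<\infty$. Its representation by Ogden
and V\'agi is the starting point of \cite{AMPS}. Here it is a consequence of
Theorem~\ref{thm1}.

\begin{cor}
Formula \eqref{rep} defines a unitary map of $\cL^2_{-1}$ onto $H^2$.
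\end{cor}

\begin{proof}
The proof of \eqref{planch} also applies when $\nu=-1$, and monotone convergence
gives $\|Tg\|_{H^2}=\|g\|_{\cG_{-1}}$. Conversely, let $F\in H^2$. Since
$|e^{iw}|\le e^{-h}$, we have $e^{iw}F\in A^2_0$, so $e^{iw}F=Tg$ with
$g\in\cG_0$. Then $F=\int_{-1}^\infty e^{isw}g_{s+1}(z)\,ds$, and by
\eqref{planch}
\[
2\pi\int_{-1}^\infty e^{-2sh}\int_{\C^n}|g_{s+1}(z)|^2e^{-s|z|^2/2}\,dz\,ds
\le\|F\|_{H^2}^2\qquad\text{for all }h>0 .
\]
Letting $h\to\infty$ shows that $g_{s+1}=0$ for almost every $s\in(-1,0)$.
Letting $h\to0$ shows that $(g_{s+1})_{s>0}\in\cG_{-1}$.
\end{proof}

We close with two remarks. First, Lemma~\ref{lem:poly} uses the decay only along
the ray $w=iy$ for each fixed $z$. The spaces $\cD_{\nu,(m)}$ and $\cD_{(m)}$ are
therefore unchanged if their definitions require only this weaker decay.
Second, Lemma~\ref{lem:dense} depends on the ball being a bounded model of
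$\cU$, so the argument does not replace those of \cite{OV,CP1} on general Siegel
domains.

\end{document}
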